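# Which cascades occur in molecular information theory?

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adaptive system that pays for the information it uses changes its repertoire of responses as the price of information falls. Das, Rao and Iyengar argued that this happens through a cascade of transitions, with one response switched on at a time. We determine exactly which cascades are possible. When there are at least as many environmental states as responses, a generic cascade starts from a single response, never returns to a single response, and gains or loses one response at each of finitely many steps. Conversely, every sequence with these properties occurs on an open set of parameters. With $n$ states and $n$ responses, a cascade can visit $2^{n-1}$ different repertoires. For diagonal benefits, the longest cascade has $\Theta(n^2)$ transitions, and an exact inequality decides whether a response can be switched off. For random diagonal benefits in the Weibull and Gumbel classes, we find the joint limit law of the transition points.

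## I. Introduction

A cell need not use every response that its genes make available. Matching a response to the environment brings a benefit, but requires information, and information costs free energy. Das, Rao and Iyengar [1] posed this tradeoff as a rate distortion problem. Their main result is that the optimal set of responses passes through a cascade of transitions as information becomes cheaper, and that generically two responses are not switched on together. For diagonal benefits, they proved that no response is switched off if all benefits, or all nutrient frequencies, are equal. They observed switching off numerically when off-diagonal benefits are large.

Such transitions have a long history in information theory [2–4]. Berger gave an example in which the number of letters in use is not monotone [2, Sec. 2.7]. Agmon et al. [5] analyzed the slowing of the Blahut–Arimoto algorithm near a transition, assuming a unique and continuous optimum. Agmon [6] distinguished transitions at which a letter vanishes from those at which the support switches. Zou et al. [7] recently characterized the first transition for Bregman losses. In economics, the set of responses in use is called the consideration set [8].

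These works describe individual transitions or special families. We ask about the cascade as a whole: which sequences of response sets can occur, and how long can they be? We know of no earlier answer to either question. Our main result, Theorem 2, answers the first by a necessary and sufficient condition. Theorems 1, 3 and 4 bound the length. Theorem 5 extends the extreme value analysis of [1] from the scale of the first transition to the joint law of any fixed number of transitions.

## II. Model

There are $n$ environmental states $\alpha$ with frequencies $f_\alpha>0$, and $m$ responses $i$ with benefits $E_{i\alpha}$. The channel $p(i|\alpha)$ maximizes
$$
\sum_{i,\alpha}f_\alpha\, p(i|\alpha)E_{i\alpha}-\kappa^{-1}I,
$$
where $I$ is the mutual information and $\kappa>0$. Adding a constant to all benefits changes nothing, so we allow negative benefits.

Write $W_{i\alpha}=e^{\kappa E_{i\alpha}}$, with rows $W_i$, and $J_\alpha=\sum_i p_iW_{i\alpha}$. It is standard [2,3] that the optimal channels are $p(i|\alpha)=p_iW_{i\alpha}/J_\alpha$, where the marginal $p$ maximizes $\sum_\alpha f_\alpha\ln J_\alpha$ over probability vectors. Define the *slack* of response $i$ by
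$$
\sigma_i(p)=\sum_\alpha f_\alpha\Big(1-\frac{W_{i\alpha}}{J_\alpha}\Big).
$$
Then $p$ is optimal if and only if
$$
p_i\ge0,\qquad \sigma_i\ge0,\qquad p_i\sigma_i=0\qquad\text{for all } i. \tag{1}
$$
These conditions include normalization, because $\sum_ip_i\sigma_i=(\sum_ip_i-1)\sum_\alpha f_\alpha$. They are unchanged by rescaling $f$. They also make sense for any *data* $(f,W)$ with $f>0$ and $W\ge0$ having no zero column.

By strict concavity of the logarithm, all optima have the same $J$, and hence the same *tight set* $T=\{i:\sigma_i=0\}$. The optima form the polytope of vectors $p\ge0$ supported on $T$ with $\sum_ip_iW_i=J$. The support of an optimum is its *active set*. We call the data *regular* if the tight rows are linearly independent, so that the optimum is unique, and every tight response is active.

The matrix $\partial\sigma_i/\partial p_j=\sum_\alpha f_\alpha W_{i\alpha}W_{j\alpha}/J_\alpha^2$ is positive definite on any set of independent rows. Suppose $U\subseteq T$ indexes independent rows and contains the support of an optimum. The implicit function theorem then continues that optimum to a smooth function $p^U$ of nearby data, with $\sigma_i=0$ on $U$ and $p_i=0$ off $U$. We call $p^U$ the *branch* of $U$.

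A curve of data has a *simple transition* at a point where:

- the tight rows are independent;
- $T=S\cup\{r\}$, where $S$ is the active set and $r\notin S$;
- $\Delta=\sigma_r(p^S)$ has nonzero derivative along the curve.

**Lemma 1.** *Regular data form an open set, on which the active set is locally constant. Data near a simple transition are regular with active set $S$ where $\Delta>0$, and regular with active set $S\cup\{r\}$ where $\Delta<0$.*

*Proof.* Near regular data, the branch $p^T$ keeps its strict inequalities and so satisfies (1).

Near a simple transition, both $p^S$ and $p^T$ are positive on $S$ and have positive slack outside $T$. Moreover,
$$
(p^T-p^S)\cdot\big(\sigma(p^T)-\sigma(p^S)\big)=-p^T_r\,\Delta .
$$
If $\Delta\neq0$, the branches differ, and the left side is positive by positive definiteness. Thus $p^S$ satisfies (1) when $\Delta>0$, and $p^T$ satisfies it with $p_r^T>0$ when $\Delta<0$. ∎

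A simple transition is therefore the entry or exit of one response.

Since a simple zero of $\Delta$ is stable, Lemma 1 has the following consequence. Suppose a curve of data on a compact interval is regular except at finitely many interior simple transitions. Then any curve that is uniformly close to it, and $C^1$-close near those transitions, has the same sequence of active sets, again separated by simple transitions.

## III. Analysis of cascades

When all but finitely many $\kappa$ are regular, the *cascade* is the sequence $S_0,S_1,\dots,S_L$ of active sets on the successive regular intervals of $(0,\infty)$.

### A. Generic cascades are finite

The genericity argument of [1] takes the optimum to be unique and continuous in $\kappa$. This fails at a support switch [6]. We call a transition an *exchange* if the optima there form a segment, and its two ends have supports $T\setminus\{r\}$ and $T\setminus\{r'\}$, which are the active sets on the two sides.

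**Theorem 1.** *Fix $f$. For Lebesgue-almost every $E$, at most $m^{n+1}2^{O(n^4)}$ values of $\kappa$ are not regular. Each is a simple transition or an exchange between two sets of size $n$. In particular, all transitions are simple when $m\le n$.*

The proof is in Appendix A.

### B. Every admissible cascade occurs

Call a sequence $S_0,\dots,S_L$ of subsets of $\{1,\dots,m\}$ *admissible* if
$$
|S_0|=1,\qquad |S_k|\ge2\quad\text{and}\quad |S_k\,\triangle\,S_{k-1}|=1\qquad(1\le k\le L).
$$
The same set may appear any number of times.

**Theorem 2.**

*(a) If $n\ge m$, then for every $f$ and almost every $E$ the cascade is admissible.*

*(b) Every admissible sequence is the entire cascade for all $(f,E)$ in a nonempty open set, for some $n$ with $m\le n\le m(L+1)$.*

Adding dominated responses makes the matrices in (b) square.

*Proof of (a).* By Theorem 1, we need only show that a singleton occurs at the start and nowhere else. At the point mass $\delta_r$,
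$$
\sigma_i(\delta_r)=\sum_\alpha f_\alpha\big(1-e^{\kappa(E_{i\alpha}-E_{r\alpha})}\big). \tag{2}
$$
This is concave in $\kappa$ and vanishes at $\kappa=0$. Its initial slope is the mean benefit of $r$ minus that of $i$. Generically one response has the largest mean benefit, and it alone is active for small $\kappa$. By concavity, if $\delta_r$ is optimal at some $\kappa$, it is optimal at every smaller $\kappa$. ∎

For (b) we use states in which one response is *worse* than all the others. A state with a unique best response eventually forces that response to stay active. A state with a unique worst response only prevents that response from being used alone, so its influence can be overridden later.

*Proof of (b).* If $L=0$, take $n=m$ and let one response strictly dominate the others. Otherwise, label the responses so that $S_0=\{1\}$ and $S_1=\{1,2\}$.

**Construction.** For $k\ge1$, let $\omega_{ki}=1$ if $i\in S_k$ and $\omega_{ki}=4$ if not. Let $\omega_{0i}=0$, and let $R$ be large. We use the following states, with unnormalized frequencies.

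- For $1\le k\le L$ and each response $i$, there is a state $(k,i)$. In it, response $i$ has benefit $-R^{-k}$ and all others have benefit $0$. Its frequency is
$$f_{ki}=5^k\omega_{ki}-5^{k-1}\omega_{k-1,i}>0,$$
except that we add $R^{-1/2}$ to $f_{12}$ to break the initial tie.
- For each $j\in S_L$, there is a state $(L+1,j)$ of frequency $1$. In it, response $j$ has benefit $0$ and all others have benefit $-R^{-(L+1)}$.

Put $u_k=1-\exp(-\kappa R^{-k})$. For a probability vector $p$, the states of levels $k\le L$ contribute $\ell_i-\sum_jp_j\ell_j$ to $\sigma_i$, where
$$
\ell_i=\sum_{k=1}^L\frac{f_{ki}u_k}{1-p_iu_k}. \tag{3}
$$
Divide the $\kappa$ axis into the windows
$$
I_1=(0,R^{3/2}],\qquad I_k=[R^{k-1/2},R^{k+1/2}]\ \ (2\le k\le L),\qquad I_{L+1}=[R^{L+1/2},\infty).
$$

In $I_k$ with $k\ge2$, use $u=u_k$ as the parameter. Throughout this window, $1-u_l\le e^{-\sqrt R}$ for $l<k$, and $u_l\le R^{-1/2}$ for $l>k$. As $R\to\infty$, the data therefore approach, uniformly, a limit curve with
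$$
u_l=1\ \ (l<k),\qquad u_k=u\in[0,1],\qquad u_l=0\ \ (l>k).
$$
The range of $u$ exhausts $(0,1)$. Since $u_l=1-(1-u)^{R^{k-l}}$, the convergence is $C^1$ on compact subsets of $(0,1)$. By Lemma 1 and its consequence, it suffices to analyze the limit curve. On that curve, the level-one block of $W$ is $\mathbf 1\mathbf 1^{\mathsf T}-\mathrm{Id}$, which is nonsingular. So all rows are independent and the optimum is unique.

**Middle windows.** Let $2\le k\le L$, let $C=S_{k-1}\cap S_k$, and let $r$ be the response that is to change status. Admissibility gives $|C|\ge2$. On the limit curve, (3) becomes
$$
5^{1-k}\ell_i=\frac{A}{1-p_i}+\frac{Bu}{1-p_iu},\qquad
(A,B)=\begin{cases}(1,4)& i\in C,\\ (4,16)& i\notin C\cup\{r\},\\ (4,1)& i=r\text{ entering},\\ (1,19)& i=r\text{ exiting}.\end{cases}
$$
By symmetry and uniqueness, the members of $C$ share one probability, which is at most $1/2$. Their value of $5^{1-k}\ell_i$ is thus at most $2(1+4u)$. Outside $C\cup\{r\}$ the value is at least $4(1+4u)$, so those responses have positive slack. Also $p_r<1$, since otherwise some $J_\alpha$ vanishes. Hence all of $C$ is active.

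The branch of $C$ is uniform, with probabilities $q=1/|C|\le1/2$. Response $r$ is active exactly when its slack $\Delta$ on this branch is negative. Up to the factor $5^{k-1}$,
$$
\Delta_{\rm entry}(u)=4+u-\frac1{1-q}-\frac{4u}{1-qu},\qquad
\Delta_{\rm exit}(u)=1+19u-\frac1{1-q}-\frac{4u}{1-qu}.
$$
The first function is positive at $0$, negative at $1$, and has derivative at most $-3$. The second is negative at $0$, positive at $1$, and has derivative at least $3$. So $I_k$ contains exactly one transition. It is simple and leads from $S_{k-1}$ to $S_k$.

**Last window.** Take $p$ uniform on $S_L$. On the limit curve, levels $k\le L$ contribute zero slack on $S_L$ and at least $5^L(4-2)$ outside it. Level $L+1$ contributes zero on $S_L$ by symmetry. It contributes a nonnegative amount outside $S_L$, because there $W_{i\alpha}\le J_\alpha$. Hence all of $I_{L+1}$ is regular with active set $S_L$.

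**First window.** Using $1-e^{-x}\ge x/(1+x)$, we have $u_2/u_1\le2R^{-1/2}$ on $I_1$. Levels $k\ge2$ therefore contribute $o(u_1)$ to every slack, uniformly in $p$ and $\kappa$. At an optimum, some $j\in\{1,2\}$ has $p_j\le1/2$. For $i>2$, (3) then gives
$$
\sigma_i\ge\sigma_i-\sigma_j\ge(20-10-o(1))\,u_1>0 .
$$
The problem thus reduces to responses 1 and 2.

Response 1 has the largest mean benefit, and its unnormalized advantage over response 2 is $R^{-3/2}+O(R^{-2})$. By (2), $\delta_2$ is never optimal. Also by (2), $\sigma_2(\delta_1)$ is strictly concave with positive initial slope, so it has at most one positive zero, and that zero is simple. We have already seen that the active set at $\kappa=R^{3/2}$ is $\{1,2\}$. So $I_1$ contains exactly one transition, a simple one from $S_0$ to $S_1$.

**Openness.** Fix $R$ large and normalize $f$. For any fixed $K\in I_{L+1}$, small perturbations of $(f,E)$ preserve the cascade on $(0,K]$. Near $\kappa=0$ this holds because $\sigma_i(\delta_1)/\kappa$ extends continuously to a positive value for $i\ne1$. On the remaining compact interval it follows from Lemma 1.

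To control large $\kappa$, first subtract a small constant from every row outside $S_L$. On $I_{L+1}$ this only increases the slack of inactive responses, so the entire cascade is unchanged. There is now a gap $\chi>0$ such that, throughout a neighborhood of the new parameters:

- each $j\in S_L$ beats all other responses by $\chi$ in the state $\alpha_j=(L+1,j)$;
- in each state, some member of $S_L$ beats all responses outside $S_L$ by $\chi$.

Let $f_*>0$ bound all frequencies from below in this neighborhood. The first property and $\sigma_j\ge0$ give
$$
f_*\le J_{\alpha_j}/W_{j\alpha_j}\le p_j+e^{-\kappa\chi}.
$$
Thus $p_j\ge f_*/2$ on $S_L$ for large $\kappa$. The second property then gives $W_{i\alpha}/J_\alpha\le2e^{-\kappa\chi}/f_*<1$ for $i\notin S_L$ and large $\kappa$, so these responses have positive slack. The rows in $S_L$ are independent, because their block on the states $\alpha_j$ tends to the identity after rescaling columns.

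So there is one $K$ beyond which the data are regular with active set $S_L$, throughout the neighborhood. Shrinking the neighborhood preserves the cascade on $(0,K]$ as well. ∎

For example, with only three responses, a metabolic program can be switched on and off any prescribed number of times, in a way that survives all small changes of the parameters.

### C. Cascades can be exponentially long

The construction above uses new states for every transition. Long cascades do not require this.

**Theorem 3.** *For every $n\ge2$, every $f$ and every $\rho>0$, there is a nonempty open set of $n\times n$ matrices $E$ for which $2^{n-1}$ different active sets occur at regular values $\kappa\in(1-\rho,1+\rho)$.*

There are only $2^n-1$ possible active sets, so this count is optimal within a factor of two.

We will show that a nearly degenerate coding transition, the first transition of a cascade, can imitate a parametric quadratic program. Exponential paths for such programs are known. The next lemma is a version of the examples of Murty [9] and Fathi [10], and its doubling argument resembles that of Mairal and Yu for the lasso [11]; see also [12]. We include a proof because we need $b>0$.

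**Lemma 2.** *For each $d\ge1$ there are a positive definite $d\times d$ matrix $Q$ and vectors $a$ and $b>0$ with the following property. For every $S\subseteq\{1,\dots,d\}$ there are $t_S\in\mathbb R$ and $x^S\ge0$ with support $S$ such that $Qx^S-a-t_Sb$ is zero on $S$ and positive off $S$.*

*Proof.* For $d=1$, take $Q=b=1$ and $a=0$. Given a solution for $d$, choose $t_*>\max_St_S$ and $\gamma>b^{\mathsf T}Q^{-1}b$. Set
$$
Q'=\begin{pmatrix}Q&b\\ b^{\mathsf T}&\gamma\end{pmatrix},\qquad a'=(a,-2\gamma t_*),\qquad b'=(b,2\gamma).
$$
Then $Q'$ is positive definite, and
$$
Q'(x,y)-a'-tb'=\big(Qx-a-(t-y)b,\ \ b\cdot x+\gamma y-2\gamma(t-t_*)\big).
$$
The support $S$ is obtained with $x=x^S$, $y=0$ and $t=t_S$. The support $S\cup\{d+1\}$ is obtained with $x=x^S$, $y=2(t_*-t_S)+b\cdot x^S/\gamma$ and $t=t_S+y$. ∎

*Proof of Theorem 3.* Apply Lemma 2 with $d=n-1$, and let $\langle\cdot\rangle$ denote the average over $f$. The vectors of mean zero form a space of dimension $d$, so we can choose $A_1,\dots,A_d\in\mathbb R^n$ with $\langle A_i\rangle=0$ and $\langle A_iA_j\rangle=Q_{ij}$. Define
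$$
D_i(\mu)=\big\langle(1+\mu A_i)\ln(1+\mu A_i)\big\rangle=\tfrac12Q_{ii}\mu^2+O(\mu^3).
$$
Since $b_i>0$, for a sufficiently small $\eta>0$ there are $\mu_i>0$ with $1+\mu_iA_i>0$ and $D_i(\mu_i)=\eta\mu_ib_i$. Fix these numbers. Give responses $0,1,\dots,d$ the benefit rows
$$
E_0=0,\qquad E_i=\ln(1+\mu_iA_i)+\epsilon\mu_ia_i .
$$
Put $\kappa=1+\epsilon t/\eta$, $p_i=\epsilon x_i/\mu_i$ for $i\ge1$, and $p_0=1-\sum_{i\ge1}p_i$. Then
$$
W_i=1+\mu_iA_i+O(\epsilon),\qquad
\langle W_i-1\rangle=\epsilon\mu_i(a_i+tb_i)+O(\epsilon^2),
$$
and $J=1+\epsilon\sum_jx_jA_j+O(\epsilon^2)$. Since $\sigma_i-\sigma_0=-\langle(W_i-1)/J\rangle$, we obtain
$$
\frac{\sigma_i-\sigma_0}{\epsilon\mu_i}=(Qx-a-tb)_i+O(\epsilon). \tag{4}
$$
The left side extends smoothly in $(x,\epsilon)$ to $\epsilon=0$.

Fix $S$ and take $t=t_S$. The principal submatrix $Q_{SS}$ is invertible. For small $\epsilon>0$, the implicit function theorem gives $x$ near $x^S$, with support $S$, for which (4) is zero on $S$ and positive off $S$. We have $p_0>0$, and $\sum_ip_i\sigma_i=0$ forces $\sigma_0=0$. So (1) holds. The rows are close to $1,\,1+\mu_1A_1,\dots,1+\mu_dA_d$, and hence are independent.

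The data are therefore regular with active set $\{0\}\cup S$. One small $\epsilon$ serves all $2^d$ sets and puts every $\kappa$ in $(1-\rho,1+\rho)$. Lemma 1 gives openness. ∎

### D. Exits and cascade length for diagonal response

Now let $m=n$ and $E_{i\alpha}=E_i\delta_{i\alpha}$ with $E_i>0$. The matrix $W$ is positive definite, so the optimum is always unique. Here a transition point is any $\kappa$ at which the active set is not locally constant. Write $x_+=\max(x,0)$.

**Theorem 4.**

*(a) There are at most $2n^2$ transition points, and some choices of $(f,E)$ have at least $n\lfloor n/6\rfloor$.*

*(b) Given the benefits, response $i$ exits the active set for some choice of frequencies if and only if*
$$
\sum_j\Big(1-\frac{E_i}{E_j}\Big)_+>2. \tag{5}
$$

*(c) Given also the frequencies, response $i$ never exits unless some $j$ has $E_j>E_i$ and $f_jE_j<f_iE_i$.*

Part (c) contains both no-exit cases of [1, Lemma 1]. Part (b) shows that exits need no off-diagonal benefits. They are impossible for $n\le3$, and possible for $E=(1,4,4,4)$.

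We start from the solution in [1], which for equal benefits goes back to Erokhin [13]. Put $h_i=f_i(e^{\kappa E_i}-1)$ and $\lambda=1-\sum_\alpha f_\alpha/J_\alpha$. Then $\sigma_i=\lambda-h_i/J_i$, and (1) gives $p_i=f_i(1/\lambda-1/h_i)_+$. Since $\sum_jp_j=1$, response $i$ is active if and only if
$$
\sum_jf_j\Big(\frac1{h_i}-\frac1{h_j}\Big)_+<1. \tag{6}
$$
Fix $i$, and put $x=\kappa E_i$, $w_j=f_j/f_i$ and $s_j=E_j/E_i$. Define $Y=e^x-1$ and $\psi_s=(e^x-1)/(e^{sx}-1)$. Multiplying (6) by $Y$ turns it into
$$
\Psi_i:=\sum_{j\ne i}(w_j-\psi_{s_j})_+-Y<0. \tag{7}
$$
The functions $\psi_s$ are not all convex in $x$. However, one change of variable makes them convex simultaneously.

**Lemma 3.** *Let $z=x/(1-e^{-x})$, which increases from $1$ to $\infty$ on $x>0$. For every $s>0$, $\psi_s$ is monotone and convex in $z$, with value $1/s$ and slope $1/s-1$ at $z=1$. The function $Y$ is strictly convex in $z$, with value $0$ and slope $2$ at $z=1$.*

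The calculation is in Appendix B.

*Proof of Theorem 4(a).* By monotonicity, each of the $n-1$ terms in (7) switches between zero and positive at most once. This divides the $z$ axis into at most $n$ intervals. On each interval $\Psi_i$ is strictly concave, and so has at most two zeros. Each response thus contributes at most $2n$ transition points.

For the lower bound, let $N=\lfloor n/6\rfloor$. For each $l=1,\dots,N$, take three responses with benefit $R^l$ and unnormalized frequency $0.95R^{-l}$. Give the remaining $n-3N\ge n/2$ responses benefit $1$ and unnormalized frequency $1$, and call them probes. The probes contribute nothing to one another's sums in (7).

Evaluate (7) for a probe at $x=tR^{-l}$, and let $R\to\infty$. For $l'<l$ we have $R^{l'}\psi_{R^{l'}}\to1$, so those terms vanish. The terms with $l'>l$ are $O(R^{-l-1})$. Hence
$$
R^l\,\Psi_i\longrightarrow3\Big(0.95-\frac{t}{e^t-1}\Big)_+-t .
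$$
The limit is positive at $t=1$, because $1/(e-1)<0.6$, and negative at $t=3$. Also $\Psi_i<0$ for small $x>0$. For large $R$, each probe therefore changes status at least $2N$ times.

These finitely many strict signs survive a small perturbation that makes the probe frequencies distinct. Two probes then never have the same $h_i$. A change of status requires $h_i=\lambda$, so all their transition points are distinct. There are at least $nN$ of them. ∎

*Proof of (b).* By Lemma 3, the one-sided $z$-derivatives of $(w_j-\psi_{s_j})_+$ are at most $(1-1/s_j)_+$, whereas $dY/dz>2$ for $z>1$. If (5) fails, $\Psi_i$ is strictly decreasing, and $i$ cannot exit.

If (5) holds, take $f_j\propto1/E_j$, so that $w_j=1/s_j$. Then $\Psi_i$ starts at zero with slope $\sum_j(1-1/s_j)_+-2>0$. It is therefore positive at some $x_1$. Now increase $f_i$ slightly. Positivity at $x_1$ persists, while near $x=0$ the sum in (7) vanishes and $\Psi_i<0$. So $i$ is first active and later inactive. ∎

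*Proof of (c).* Suppose that $w_j\ge1/s_j$ whenever $s_j>1$. It suffices to show that each $(w_j-\psi_{s_j})_+/Y$ is nonincreasing. For $s_j\le1$, the numerator is nonincreasing. For $s_j>1$, it is concave and nonnegative on $z\ge1$, so its ratio to $z-1$ is nonincreasing. Finally, $Y/(z-1)$ increases by convexity. ∎

## IV. Asymptotics of the cascade for random benefits

The examples above are designed, and random diagonal systems start out much more simply. Following [1], let the unnormalized frequencies $f_j>0$ be independent and identically distributed. Let the benefits $E_j>0$ be independent and identically distributed, independent of the frequencies, with finite essential supremum $\bar E$. Label the responses in decreasing order of $g_j=f_jE_j$, and let $\tau_1<\tau_2<\cdots$ be the transition points.

### A. Bounded and light tails

Suppose $g$ has a continuous law in the Weibull or Gumbel class. Extreme value theory [14] supplies $a_n,b_n>0$ with $\varepsilon_n=b_n/a_n\to0$ such that any fixed number of the variables $(g_j-a_n)/b_n$ converge jointly in law to
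$$
\xi_j=-\Gamma_j^{1/\beta}\ \ \text{(Weibull, index }\beta),\qquad \xi_j=-\ln\Gamma_j\ \ \text{(Gumbel)}.
$$
Here $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit-rate Poisson process.

**Theorem 5.** *Fix $k$. With probability tending to one as $n\to\infty$, the first $k$ transitions are the entries of responses $2,\dots,k+1$, in that order. Jointly for $l\le k$,*
$$
\frac{\bar E\,\tau_l}{\varepsilon_n}\ \Longrightarrow\ T_l=\sum_{j\le l}(\xi_j-\xi_{l+1}).
$$
*In the Gumbel class, the $T_l$ form a unit-rate Poisson process.*

*Proof.* We first show that the leading benefits tend to $\bar E$. Fix $0<\eta<\bar E$ and put $c=(\bar E-\eta/2)/(\bar E-\eta)>1$. For a single unordered pair $(f,E)$, independence gives
$$
n\,\mathbb P\big(E<\bar E-\eta,\ g>a_n/\sqrt c\big)\le\frac{n\,\mathbb P(g>a_n\sqrt c)}{\mathbb P(E>\bar E-\eta/2)} .
$$
The right side tends to zero because $g_1/a_n\to1$ in probability. Since also $g_{k+2}/a_n\to1$, we get $E_j\to\bar E$ in probability for $j\le k+2$. The estimates below depend only on these $k+2$ responses. By Skorokhod representation, we may treat their convergence as almost sure.

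Put $\kappa=\varepsilon_nt/\bar E$. For $j\le k+2$,
$$
\frac{h_j}{\kappa a_n}=\frac{g_j}{a_n}\,\frac{e^{\kappa E_j}-1}{\kappa E_j}=1+\varepsilon_n\Big(\xi_j+\frac t2+o(1)\Big),
$$
where the error tends to zero in $C^1$ on bounded intervals of $t$. For all $j>k+2$, the expression with $\xi_{k+2}$ is a uniform upper bound.

For $i\le k+1$, only the terms $j<i$ now contribute to (6). Since $\bar Ef_j/a_n\to1$, the left side of (6) multiplied by $t$ converges in $C^1$ to the constant $T_{i-1}$, where $T_0=0$. For $i\ge k+2$, the same quantity is at least $T_{k+1}-o(1)$. A response is active exactly when this quantity is less than $t$. On $0<t\le(T_k+T_{k+1})/2$, response 1 thus stays active, each of $2,\dots,k+1$ enters once at $t=T_{i-1}+o(1)$, and no other transition occurs.

In the Gumbel case, $T_l-T_{l-1}=l\ln(\Gamma_{l+1}/\Gamma_l)$. By Rényi's representation [15], these are independent unit exponentials. ∎

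### B. Power law tails

Take $E_j\equiv1$ and $\mathbb P(f>x)=x^{-\nu}$ for $x\ge1$. Equation (6) gives $\tau_1=\ln(f_1/f_2)$. This is the top spacing of $n$ independent exponentials of rate $\nu$, so it is exponential with rate $\nu$ for every $n\ge2$. The coding transition stays of order one. Thus the divergence reported in [1] for power law tails does not hold in this example.

## V. Conclusion

When states are at least as numerous as responses, optimality imposes only three rules on the order of a generic cascade. The cascade is finite, it changes one response at a time, and it uses a single response only at the start. Any further regularity seen in a metabolic network must come from the structure of its benefits and frequencies, or from a limit on the number of states. Substrate specificity is one such structure, and it reduces the worst-case length from exponential to quadratic. Theorem 3 also shows that any algorithm that resolves every transition needs exponentially many steps in the worst case.

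Our constructions are stable, but the open sets may be small, and we do not claim that long cascades are typical in nature. We have not classified the cascades available for a prescribed $n$. For $n\times n$ systems, the largest generic number of transitions is determined only between $2^{n-1}-1$ and $2^{O(n^4)}$.

## VI. Appendix

### A. Proof of Theorem 1

We use transversality, as is standard in parametric optimization [16], together with a theorem of Khovanskii.

**Two null sets.** For $\emptyset\ne S\subsetneq T\subseteq\{1,\dots,m\}$, consider the system
$$
\sigma_i(p,\kappa)=0\qquad(i\in T), \tag{8}
$$
in the unknowns $\kappa>0$ and $p_j>0$ for $j\in S$, with $p=0$ off $S$. Write $E_{i\alpha}=E^0_{i\alpha}+c_i$ and $q_j=p_je^{\kappa c_j}$. Then $\sigma_i=1-e^{\kappa(c_i-F_i)}$, where
$$
F_i(q,\kappa)=-\frac1\kappa\ln\sum_\alpha\frac{f_\alpha e^{\kappa E^0_{i\alpha}}}{\sum_{j\in S}q_je^{\kappa E^0_{j\alpha}}}.
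$$
So (8) reads $F_i(q,\kappa)=c_i$ for $i\in T$. By Sard's theorem, for each $E^0$ and almost every $c$, all solutions have a Jacobian of rank $|T|$. The set of $E$ for which this fails is $\sigma$-compact, and so is null by Fubini's theorem. Discard it for every pair $(S,T)$. Then (8) has no solution when $|T|\ge|S|+2$, and only nondegenerate solutions when $|T|=|S|+1$.

Discard also those $E$ for which, at some $\kappa>0$, a set of at most $n$ rows of $W$ is affinely dependent. In that event one row $W_r$ is an affine combination of $l\le n-1$ others. Given the other rows of $E$, the row $E_r\in\mathbb R^n$ is a smooth function of $\kappa$ and $l-1$ coefficients. This set is therefore null too.

**Types of transition.** Fix $\kappa$ with tight set $T$, and take a vertex of the optimal polytope. Its support $S$ indexes independent rows. If $S=T$, the data are regular. Otherwise $T=S\cup\{r\}$, and we have a nondegenerate solution of (8). The Schur complement of $\partial\sigma_S/\partial p_S$ in its Jacobian is $d\sigma_r(p^S)/d\kappa$, which is therefore nonzero. If the tight rows are independent, the transition is simple.

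If they are dependent, they satisfy exactly one linear relation up to scale, and it involves $W_r$. Moving along this relation increases $p_r$ and preserves $J$, so the optimal polytope is a segment. Its other end is a vertex, with support $T\setminus\{r'\}$ for some $r'\neq r$, and it also solves (8) nondegenerately.

Each of the two supports is the regular active set on the side where the omitted response has positive slack along its branch. Regular optima are unique, so these are opposite sides, and the transition is an exchange.

All tight rows lie on the hyperplane $\sum_\alpha(f_\alpha/J_\alpha)W_\alpha=1$, so their linear dependence is affine. Hence $|T|\ge n+1$. Since $|S|\le n$, we get $|S|=n$.

**Counting.** Khovanskii's theorem [17] concerns $k$ equations in $x\in\mathbb R^k$ that are polynomials of degrees $d_1,\dots,d_k$ in $x$ and in $N$ exponentials of linear forms of $x$. It bounds the number of nondegenerate real solutions by
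$$
2^{N(N-1)/2}\,d_1\cdots d_k\Big(1+\sum_id_i\Big)^N .
$$
Introduce the unknowns $y_\alpha=f_\alpha/J_\alpha$, which preserves nondegeneracy. Then (8) becomes
$$
y_\alpha\sum_{j\in S}p_je^{\kappa E_{j\alpha}}=f_\alpha\quad(1\le\alpha\le n),\qquad\sum_\alpha y_\alpha e^{\kappa E_{i\alpha}}=1\quad(i\in T).
$$
This square system has at most $2n+1$ equations, of degree at most $3$, and at most $n(n+1)$ exponentials. It has $2^{O(n^4)}$ nondegenerate solutions. There are at most $(n+1)(m+1)^{n+1}$ relevant pairs $(S,T)$, which gives the bound. ∎

### B. Proof of Lemma 3

The function $z(x)=\frac x2+\frac x2\coth\frac x2$ is convex, because $(v\coth v)''=2(v\coth v-1)/\sinh^2v>0$. It has $z(0)=1$ and $z'(0)=1/2$. Its inverse $x(z)$ is therefore increasing and concave, with $x'(z)\le2$.

Direct differentiation gives
$$
x\frac{dz}{dx}=V(z),\qquad V(z)=z-z^2+z\,x(z).
$$
It follows that $V''=-2+2x'+zx''\le2$.

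Put $\zeta=z(sx)$. Then $x\,d\zeta/dx=V(\zeta)$ and $x\,d\ln\psi_s/dx=z-\zeta$. Hence
$$
\frac{d\psi_s}{dz}=\frac{\psi_s\,(z-\zeta)}{V(z)},
$$
which has the sign of $1-s$. Differentiating again gives
$$
\frac{d^2\psi_s}{dz^2}=\frac{\psi_s}{V(z)^2}\Big[(\zeta-z)^2-\big(V(\zeta)-V(z)-V'(z)(\zeta-z)\big)\Big].
$$
The bracket is nonnegative by Taylor's theorem and $V''\le2$. The initial value and slope follow from $z=1+x/2+O(x^2)$ and $\psi_s=s^{-1}\big(1+(1-s)x/2+O(x^2)\big)$.

Finally,
$$
\frac{dY}{dz}=\frac{Yz}{V(z)}=\frac{Y^2}{Y-\ln(1+Y)}=\Big(\int_0^1\frac{t\,dt}{1+tY}\Big)^{-1}.
$$
This equals $2$ at $Y=0$ and is strictly increasing. ∎
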